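\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}

\title{Non-coprime Argyres-Douglas theories,\\
$\CN=1$ s-confinement and SQCD with even $N_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $p$ and $N$ are coprime, the Argyres-Douglas theory $D_p(SU(N))$ has an $\CN=1$
deformation which flows to a chiral multiplet in the adjoint of $SU(N)$. We extend this
duality to every $p$ which is not a multiple of $N$. For $g=\gcd(p,N)>1$ the starting point
is an $\CN=2$ SCFT with $SU(g)\times SU(N)$ symmetry, and the deformation is replaced by an
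$\CN=1$ gauging of $SU(g)$. Examples include the $E_6$ theory with $SU(2)$ gauged and the
$E_7$ theory with $SU(3)$ gauged. For the whole family we derive the exact effective
superpotential from the Seiberg-Witten curve, match the 't~Hooft anomalies, and show that
the indices agree to all orders in the Schur limit. The case $p=2$ describes the flow from
the Argyres-Douglas points of SQCD with an even number of flavors, a problem left open by
Bolognesi, Giacomelli and Konishi.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A strongly coupled $\CN=2$ theory can become very simple once supersymmetry is broken to
$\CN=1$. Bolognesi, Giacomelli and Konishi \cite{BGK} found this at the Argyres-Douglas (AD)
points of SQCD which survive a mass term for the adjoint field. They argued that the flow
ends on a free chiral multiplet $\Psi$ in the adjoint of the flavor group. Their analysis of
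the flow covers all odd $N_f$, and $N_f=2$. For larger even $N_f$ the singular point contains
an infrared free $SU(2)$ gauge group \cite{GST}, and they left its deformation as an open
problem.

The points with odd $N_f$ are the $p=2$ members of the family $D_p(SU(N))$ \cite{CDG}, and
the result has since been extended along this family. Xie and Yan \cite{XY} used the index to
find many flows to free fields. Maruyoshi, Nardoni and Song \cite{MNS} argued that
$D_p(SU(N))$, deformed by its Coulomb branch operator of dimension $1+1/p$, behaves as an
adjoint field with superpotential $\Tr\Psi^{p+1}$. Most recently Kang, Lawrie and Song
\cite{KLS} singled out the polynomial
\begin{equation}\label{Wp}
W_p(\Psi)=-\frac{N}{p}\oint\frac{dy}{2\pi i}\,\det(y-\Psi)^{p/N}
=\frac{\Tr\Psi^{p+1}}{p+1}+\text{multi-trace terms},
\end{equation}
where the contour is a large circle on which the integrand behaves as $y^p$. They related it
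to a subfamily of Seiberg-Witten (SW) curves, and conjectured that its Jacobian ring is the
$C_2$ algebra of the associated vertex algebra. This conjecture was proved by Arakawa and Yan
\cite{AY}.

Apart from the $SU(2)$ series treated in \cite{XY}, the four-dimensional results known to us
require $p$ and $N$ to be coprime. There is a good reason for this: otherwise no operator of
dimension $1+1/p$ exists. Non-coprime values have been reached in three dimensions, with
unitary quivers and monopole superpotentials \cite{BCPS,HK}.

In this paper we remove the restriction in four dimensions. Throughout, $p\geq2$ and
\begin{equation}
g=\gcd(p,N)\,,\qquad p=gr\,,\qquad N=gn\,.
\end{equation}
For $g,n\geq2$ the conformal manifold of $D_p(SU(N))$ has a cusp where an SCFT with
$SU(g)\times SU(N)$ symmetry splits off. We call it $\CR_{p,N}$. Let $\CT_{p,N}$ be the theory
obtained by gauging its $SU(g)$ symmetry with an $\CN=1$ vector multiplet, with no
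superpotential and with dynamical scale $\Lambda_1$. Our main result is the following duality.
\begin{quote}
\emph{The theory $\CT_{p,N}$ s-confines. At low energy it is described by the $SU(N)$ moment
map $\Psi$, with superpotential $W_p(\Psi)/\Lambda_1^{2p-1}$. Its infrared fixed point consists
of $N^2-1$ free chiral multiplets.}
\end{quote}
Together with the coprime flows, this covers every pair $(p,N)$ for which (\ref{Wp}) is
nonzero. The first examples are the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$(p,N)$ & $\CR_{p,N}$ & gauge group & $W_p$\\ \hline
$(2,4)$ & three doublet hypermultiplets & $SU(2)$ & $\frac13\Tr\Psi^3$\\
$(2,6)$ & rank one $E_6$ theory & $SU(2)$ & $\frac13\Tr\Psi^3$\\
$(2,2n)$ & $R_{0,n}$ of \cite{CD} & $SU(2)$ & $\frac13\Tr\Psi^3$\\
$(3,6)$ & rank one $E_7$ theory & $SU(3)$ & $\frac14\Tr\Psi^4-\frac1{16}(\Tr\Psi^2)^2$
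\end{tabular}
\end{center}

We derive the superpotential from the $\CN=1$ curve, and we show that the anomalies and the
Schur limits of the indices of the two sides agree for the whole family. The derivation of the
superpotential also applies to $g=1$. There it gives the exact dependence on all masses and
relevant couplings, and shows that (\ref{Wp}) is the physical superpotential of the flow. As
for other confining dualities, the absence of further massless fields is inferred from the
anomalies and the index, and is not a theorem. For $p=2$ we confirm it with Seiberg duality.

Section 2 introduces the theories $\CR_{p,N}$. Section 3 treats their $\CN=1$ gauging. In
Section 4 we apply the result to SQCD with even $N_f$, and compare it with a direct gauge
theory computation. The theta function identity behind the index computation is proved in
Appendix A.

\section{$D_p(SU(N))$ theories and their strong coupling cusp}

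\subsection{Curve and central charges}\label{sec:data}

We first collect the facts we need from \cite{CDG,GMS}. The SW curve and differential are
\begin{equation}\label{curve}
F(x,z)=0\,,\qquad \lambda=x\,\frac{dz}{z}\,,\qquad [x]=1\,,\quad [z]=\frac Np\,.
\end{equation}
Here $F$ is a general polynomial in the monomials of dimension at most $N$, with no terms
proportional to $x^{N-1}$. The $SU(N)$ masses are given by $F(x,0)=\prod_i(x-m_i)$. The terms
of dimension exactly $N$ factorize as $\prod_{a=1}^g(x^n-\zeta_a^nz^r)$, and the ratios of the
$\zeta_a$ are the marginal couplings. The curve thus has $g$ points at infinity. The residues of
$\lambda$ at these points are the masses of a further $U(1)^{g-1}$ symmetry.

The Coulomb branch operators have dimensions
\begin{equation}\label{spectrum}
\Delta=\frac{Ns}{p}-i>1\,,\qquad s=1,\dots,p-1\,,\quad i=0,1,2,\dots
\end{equation}
and the central charges are
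\begin{equation}\label{central}
n_v\equiv8a-4c=\sum_\Delta(2\Delta-1)\,,\qquad 12c=(p-1)(N^2-1)-(g-1)\,,\qquad
k_{SU(N)}=2N\,\frac{p-1}{p}\,.
\end{equation}

When the $\zeta_a$ are widely separated, the theory is a weakly coupled linear quiver
\begin{equation}\label{quiver}
D_r(SU(n))-SU(n)-B_1-SU(2n)-\dots-SU((g-1)n)-B_{g-1}\,.
\end{equation}
The block $B_a$ has symmetry $SU(an)\times SU((a+1)n)\times U(1)$. For $r>1$ it is obtained from
$D_r(SU((ar+1)n))$ by the nilpotent vev with partition $[(r-1)^{an},1^{(a+1)n}]$
\cite{XYSchur,BP}. For $r=1$ it is a bifundamental hypermultiplet, and $D_1(SU(n))$ is empty.
This description also holds for $n=1$, that is for $D_p(SU(g))$.

\subsection{The case in which $p$ divides $N$}

We are interested in the opposite limit, in which all the $\zeta_a$ collide. For $r=1$ this is
an instance of Gaiotto duality \cite{Gaiotto}. The quiver (\ref{quiver}) is the class $S$ theory
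of type $A_{L-1}$, $L=N-n$, on a sphere with punctures $[1^L]$, $[(g-1)^n]$ and $g$ simple
punctures. When the simple punctures collide, a weakly coupled $SU(g)$ appears. On one side it
couples to the tail $[1]-SU(2)-\dots-SU(g-1)-[g]$, which is $D_g(SU(g))$. On the other side it
couples to the trinion
\begin{equation}
\CR_{g,N}:\qquad [1^L]\,,\quad[(g-1)^n]\,,\quad[L-g,1^g]\,.
\end{equation}
For $g=2$ this is $R_{0,n}$, and for $(g,n)=(3,2)$ it is the $E_7$ theory \cite{CD}. In the
degenerate case $g=n=2$ it consists of three doublet hypermultiplets.

\subsection{General $p$ and $N$}\label{sec:cusp}

For general $r$ we read off the duality frame from the degeneration of the curve, by the method
of \cite{GST,Gaiotto}. Other duality frames of AD theories are discussed in \cite{XieYau,GMS}.

Let $g,n\geq2$, take all the $\zeta_a$ close to $1$, and set $\xi=z^{1/n}$. Exactly $g$ roots of
$F$ behave as $x_a\simeq\zeta_a\xi^r$ at large $\xi$. We write $x_a=\bar x(\xi)+v_a/n$, where
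$\bar x$ is their average. The $v_a$ are the roots of
\begin{equation}\label{local}
v^g+\sum_{j=2}^g\ \sum_{k\leq jr}\beta_{jk}\,\xi^kv^{g-j}=0\,,\qquad
\lambda=v\,\frac{d\xi}{\xi}+\text{exact}\,.
\end{equation}
We used here that the $N$ roots of $F$ add up to zero, so that $\bar x$ contains no integer
power of $z$, and in particular no constant term.

The coefficients $\beta_{jk}$ with $k\geq0$ can be varied independently at fixed $m_i$. To see
this, perturb $F=(x^n-z^r)^g$ by
\begin{equation}
\delta F=(x^n-z^r)^{g-j}\,x^iz^l\,,\qquad ir+ln=k+jr(n-1)\,,\qquad 0\leq i\leq n-1\,.
\end{equation}
The integers $i$ and $l$ exist because $r$ and $n$ are coprime. Since $n\geq2$, we have
$ln\geq k+(j-1)r(n-1)>0$. Hence $\delta F$ is an allowed deformation which vanishes at $z=0$.
Dividing it by the factor of $F$ which contains the other $N-g$ roots, we get a nonzero multiple
of $\xi^kv^{g-j}$, plus higher powers of $v$. The Jacobian of the $\beta_{jk}$ with respect to these
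deformations is therefore triangular and invertible. The same deformations with $j=1$, $k>0$
and $n\nmid k$ allow us to keep $\bar x=\xi^r+O(1/\xi)$, which we do from now on.

Now let $\zeta_a-1\sim\epsilon\to0$, with $\beta_{jk}\sim\epsilon^{k/r}$ for $k\geq0$. The curve
separates into three regions.
\begin{itemize}
\item For $|\xi|\sim\epsilon^{-1/r}$ the terms with $k<0$ drop out. Then (\ref{local}) is the
general curve of $D_p(SU(g))$, with mass Casimirs $\beta_{j0}$.
\item For $1\ll|\xi|\ll\epsilon^{-1/r}$ only the terms with $k=0$ remain. This long tube is a
weakly coupled $SU(g)$ vector multiplet, whose scalar $\phi$ has eigenvalues $v_a$.
\item For finite $\xi$ the terms with $k>0$ drop out, and the $\beta_{j0}$ determine residues of
$\lambda$ at infinity. This sector is $\CR_{p,N}$, and the $\beta_{j0}$ are its $SU(g)$ mass
Casimirs.
\end{itemize}
We obtain the duality frame
\begin{equation}\label{frame}
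D_p(SU(N))\ =\ \CR_{p,N}-SU(g)-D_p(SU(g))\,,
\end{equation}
which for $r=1$ is the one of the previous subsection. The coupling $\epsilon$ is dimensionless,
so the two $SU(g)$ flavor central charges add up to $4g$. It follows that
\begin{equation}\label{kg}
k_{SU(g)}(\CR_{p,N})=2g\,\frac{p+1}{p}=2g+\frac2r\,.
\end{equation}

\section{$\CN=1$ gauging}

We now gauge the $SU(g)$ symmetry of $\CR_{p,N}$ with an $\CN=1$ vector multiplet. We use the
conventions of \cite{BGK}, in which a Coulomb branch operator has $R_{\CN=2}=2\Delta$, a moment
map has $I_3=1$, and $\Tr R_{\CN=2}\,G^2=-k_G/2$. The gauginos contribute $g$ to the mixed gauge
anomaly. By (\ref{kg}), the anomaly free R-symmetry is
\begin{equation}\label{R}
R=\frac{p}{p+1}\,R_{\CN=2}+\frac{2}{p+1}\,I_3\,,\qquad R(\Psi)=\frac{2}{p+1}\,.
\end{equation}
This is the combination which an operator of dimension $1+1/p$ in the superpotential would
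preserve. The $SU(g)$ instantons thus take the place of the missing operator. For $g=1$ we let
$\CT_{p,N}$ denote $D_p(SU(N))$ deformed by that operator, and we treat the two cases together.

\subsection{$SU(2)$ with three flavors}

The first member of the family is well known. The theory $\CT_{2,4}$ is $\CN=1$ $SU(2)$ SQCD with
six doublets, and it confines to fifteen mesons with superpotential
$\mathrm{Pf}\,M/\Lambda_1^3$ \cite{Seiberg1}. The mesons form the adjoint of $SO(6)\simeq SU(4)$,
and the Pfaffian is the cubic Casimir $\Tr\Psi^3$. This is our duality for $(p,N)=(2,4)$. In the
other cases the matter sector is strongly coupled, and the symmetries do not fix the
superpotential when $p>2$, so we turn to the curve.

\subsection{The vacua for general $p$ and $N$}\label{sec:vacua}

For $g>1$ we first gauge $SU(g)$ with an $\CN=2$ vector multiplet of scale $\Lambda_2$, and then
give a mass $\mu$ to $\phi$. The theory $\CT_{p,N}$ is the limit
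\begin{equation}\label{limit}
\mu\to\infty\,,\qquad \Lambda_1^{2g-1/r}=\mu^g\Lambda_2^{g-1/r}\quad\text{fixed}.
\end{equation}
The curve of the $\CN=2$ gauge theory is obtained by ending the tube as in pure Yang-Mills
theory. That is, in (\ref{local}) we set $\beta_{g1}\propto\Lambda_2^{g-1/r}$, and all the other
$\beta_{jk}$ with $k>0$ to zero. The dimension $g-1/r$ of $\beta_{g1}$ is indeed the one-loop
coefficient $2g-k_{SU(g)}/2$. These conditions say that $v\propto\xi^{1/g}+O(\xi^{-1/g})$. Since
$\xi^{1/g}=z^{1/N}$, the Coulomb branch consists of the curves (\ref{curve}) with the given masses
and with the expansion
\begin{equation}\label{asym}
x=\sum_{j=1}^pt_j\,z^{j/N}+u\,z^{-1/N}+O(z^{-2/N})\,,\qquad t_p=1\,.
\end{equation}
Here $t_1^g\propto\Lambda_2^{g-1/r}$, and the remaining $t_j$ vanish.

The coefficient of $\xi^0$ in $\sum_av_a^2$ gives $\langle\Tr\phi^2\rangle=2gn^2\,t_1u$.
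Instanton corrections to this identification can only add a constant. Indeed,
$\Lambda_2^{g-1/r}$ has dimension at least one, while Coulomb branch operators and mass Casimirs
have dimension greater than one. We may therefore write the adjoint mass term as
\begin{equation}\label{def}
\delta\CW=-N\mu'u\,,\qquad \mu'\propto\mu\,t_1\,,\qquad \mu'^{\,p}=\Lambda_1^{2p-1}\,,
\end{equation}
where the last equation fixes the normalization of $\Lambda_1$. Notice that $\mu'$ stays finite in
the limit (\ref{limit}), while $t_1\to0$.

For $g=1$, the expansion (\ref{asym}) describes $D_p(SU(N))$ itself. The $t_j$ with $j<p$ and
$N\nmid j$ are its relevant couplings, $u$ is the operator of dimension $1+1/p$, and the
deformation is again $-N\mu'u$.

We use the standard M5 brane criterion for the vacua \cite{HOO,Witten,BGMT}. A point of the
Coulomb branch survives if and only if the normalization of its curve carries a meromorphic
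function $w$ which is regular at finite $z$ and has the prescribed behaviour at infinity. In our
case this behaviour is
\begin{equation}
w\simeq\mu'z^{1/N}\,.
\end{equation}
For $g>1$ it is the usual condition $w\propto\mu v$ for a massive adjoint. For $g=1$ it is dictated
by the R-charges of $\mu'$, and it agrees with the curves of \cite{BGK}.

The $N$ determinations of the series (\ref{asym}) are all distinct, because either $t_1\neq0$ or
$g=1$. The curve is thus irreducible and has a single point at infinity, with local coordinate
$z^{-1/N}$. Then $w$ has a single simple pole, so the curve is rational and $y=w/\mu'$ is a global
coordinate on it. Both $z$ and $x$ are regular at finite $y$, and are therefore polynomials. After
a shift of $y$ we have
\begin{equation}\label{param}
z=P(y)=\prod_{i=1}^N(y-\psi_i)\,,\quad\sum_i\psi_i=0\,,\qquad
x=Q(y)=\sum_jt_j\big[P(y)^{j/N}\big]_+\,.
\end{equation}
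The bracket denotes the polynomial part at large $y$, and the form of $Q$ is forced by
(\ref{asym}). Such pairs of polynomials are familiar from topological minimal models \cite{DVV}.

Conversely, any $P$ as in (\ref{param}) defines a curve $F=\prod_{P(y)=z}(x-Q(y))$ with the
expansion (\ref{asym}), on which $w=\mu'y$ exists. It only remains to impose the values of the
masses at $z=0$. For distinct $m_i$, the vacua are therefore in one-to-one correspondence with the
solutions of
\begin{equation}\label{vac}
Q(\psi_i)=m_i\,,\qquad i=1,\dots,N\,.
\end{equation}
To find $u$ in such a vacuum, we substitute (\ref{param}) in (\ref{asym}) and take the coefficient
of $1/y$. This coefficient vanishes for the polynomial $Q$, so that
\begin{equation}\label{uvac}
u=-\sum_jt_j\oint\frac{dy}{2\pi i}\,P(y)^{j/N}\,.
\end{equation}

\subsection{The effective superpotential}

We now show that (\ref{vac}) and (\ref{uvac}) are the F-term equations and the critical values of
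\begin{equation}\label{Weff}
\boxed{\ \CW(\Psi)=\sum_{j=1}^p\frac{t_j}{\mu'^{\,j}}\,W_j(\Psi)-\Tr m\Psi\ }
\end{equation}
where $W_j$ is defined as in (\ref{Wp}) and $m=\mathrm{diag}(m_i)$. By rescaling $\Psi$ and $\CW$ we
may set $\mu'=1$. Let $P(y)=\det(y-\Psi)$. Since $\delta\log P=-\Tr[(y-\Psi)^{-1}\delta\Psi]$, we have
\begin{equation}
\delta W_j=\Tr\left[\delta\Psi\oint\frac{dy}{2\pi i}\,\frac{P(y)^{j/N}}{y-\Psi}\right]
=\Tr\Big[\delta\Psi\,\big[P^{j/N}\big]_+(\Psi)\Big]\,.
\end{equation}
The matrix which multiplies $\delta\Psi$ is traceless, because its trace is the integral of the
total derivative $P^{j/N}P'/P$. No Lagrange multiplier is needed, and the F-term equation is
\begin{equation}\label{Fterm}
Q(\Psi)=m\,.
\end{equation}
Any solution commutes with $m$, so it is diagonal when the $m_i$ are distinct. Then (\ref{Fterm}) is
exactly (\ref{vac}). Moreover, $W_j$ is homogeneous of degree $j+1$, so at a critical point
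\begin{equation}
\CW=\sum_jt_jW_j-\sum_j(j+1)\,t_jW_j=N\sum_jt_j\oint\frac{dy}{2\pi i}\,P^{j/N}=-Nu\,.
\end{equation}
This is the value of the superpotential (\ref{def}) in the corresponding vacuum.

This agreement determines the effective superpotential. The masses enter the microscopic theory
linearly, as sources for the moment map. The effective superpotential of the moment map is
therefore the Legendre transform of the vacuum value of (\ref{def}) with respect to $m$
\cite{ILS}. We have just shown that this vacuum value is the Legendre transform of
$\sum_jt_jW_j$. For $t_1\neq0$ the transform can be inverted at generic $\Psi$, since
$W_1=\frac12\Tr\Psi^2$ makes the Hessian nondegenerate at the origin. Hence (\ref{Weff}) is the exact
effective superpotential, and the eigenvalues of the moment map are $\mu'\psi_i$.

For $g>1$ only $W_p$ and $W_1$ appear. The coefficient of $W_1$ is $t_1/\mu'\propto1/\mu$, as
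expected from integrating out $\phi$. In the limit (\ref{limit}) and at $m=0$ we are left with
\begin{equation}\label{Wfinal}
\CW=\frac{W_p(\Psi)}{\Lambda_1^{2p-1}}\,.
\end{equation}
A Legendre transform of this kind could have been singular or multivalued, as it is in SQCD with
$N_f\neq N_c+1$. Here it is a polynomial, which is the hallmark of s-confinement. Its degree is at
least three, so it is irrelevant in the infrared and $\Psi$ becomes free.

For $p=2$ and $N$ odd, (\ref{Weff}) reduces to the cubic superpotential proposed in \cite{BGK}.

\subsection{The moduli space}\label{sec:moduli}

The vacua of (\ref{Wfinal}) are the solutions of $Q(\Psi)=0$, with $Q=[P^{p/N}]_+$. We claim that
they are exactly the traceless matrices for which there is a monic polynomial $\Pi$ of degree $g$
with
\begin{equation}\label{moduli}
\det(y-\Psi)=\Pi(y)^n\,,\qquad \Pi(\Psi)^r=0\,.
\end{equation}
We adapt an argument used for Cherednik algebras in \cite{CE}. If $Q(\Psi)=0$, then $Q$ vanishes at
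every root of $P$, so $NQ'-pQP'/P$ is a polynomial. On the other hand $Q=P^{p/N}+O(1/y)$, so this
polynomial is $O(1/y^2)$ and must vanish. It follows that $Q^n=P^r$. As $r$ and $n$ are coprime,
$P=\Pi^n$ and $Q=\Pi^r$, which gives (\ref{moduli}). Conversely, $P=\Pi^n$ implies $Q=\Pi^r$, so
(\ref{moduli}) solves the F-term equation.

For $g=1$ we recover the Higgs branch relation $\Psi^p=0$, as in \cite{KLS}. For $g>1$ the matrix
$\Psi$ need not be nilpotent, and the moduli space has complex dimension $N^2-gn^2+g-1$. This equals
$19$ for $(p,N)=(2,6)$ and $26$ for $(3,6)$. These are the dimensions $22-3$ and $34-8$ of the
$E_6$ and $E_7$ Higgs branches modulo the complexified gauge group.

When $r=1$ we can check that (\ref{moduli}) is the classical constraint. The F-terms of the quiver
(\ref{quiver}) say that the two mesons at each node differ by a multiple of the identity. Going
along the quiver, we find $\det(y-\Psi)=\prod_a(y-\nu_a)^n$ and $\prod_a(\Psi-\nu_a)=0$, where the
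$\nu_a$ are the $U(1)^{g-1}$ moment maps. The same computation with $n=1$ applies to the tail in
(\ref{frame}). It identifies $\Pi(y)=\prod_a(y-\nu_a)$ with the characteristic polynomial of the
$SU(g)$ moment map $M_{SU(g)}$, up to the sign of the latter. In particular
\begin{equation}\label{casimir}
\Tr\Psi^2=n\Tr M_{SU(g)}^2\,.
\end{equation}

\subsection{Anomalies}

By (\ref{frame}), the anomalies of $\CT_{p,N}$ are those of $D_p(SU(N))$, minus those of
$D_p(SU(g))$, minus those of the adjoint chiral multiplet $\phi$.

We first evaluate $n_v$. Since $2\Delta-1=\Delta^2-(\Delta-1)^2$, the sum over $i$ in
(\ref{spectrum}) telescopes, and
\begin{equation}
n_v=\sum_{s=1}^{p-1}\left[\Big(\frac{Ns}{p}\Big)^2-\Big\{\frac{ns}{r}\Big\}^2\right]-(g-1)\,.
\end{equation}
The braces denote the fractional part, and the last term comes from the $g-1$ values of $s$ for
which $Ns/p$ is an integer. The sum of the squared fractional parts does not depend on $n$, because
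$n$ is coprime to $r$. The differences between $D_p(SU(N))$ and $D_p(SU(g))$ are therefore
\begin{equation}
\delta n_v=(N^2-g^2)\,\frac{(p-1)(2p-1)}{6p}\,,\qquad 12\,\delta c=(N^2-g^2)(p-1)\,.
\end{equation}
We now use $\Tr R_{\CN=2}=\Tr R_{\CN=2}^3=6n_v-24c$ and $\Tr R_{\CN=2}I_3^2=n_v/2$ \cite{ST}. Let
$\rho=-(p-1)/(p+1)$ be the R-charge of the fermion in $\Psi$. From (\ref{R}) we find
\begin{align}
\delta\Tr R&=(N^2-g^2)\,\rho\,,\\
\delta\Tr R^3&=(N^2-g^2)\,\frac{-p^2(p-1)+(p-1)(2p-1)}{(p+1)^3}=(N^2-g^2)\,\rho^3\,.
\end{align}
The $g^2-1$ fermions in $\phi$ have R-charge $-\rho$. Subtracting them, and using (\ref{central}) for
the flavor anomaly, we obtain
\begin{equation}
\Tr R=(N^2-1)\,\rho\,,\qquad \Tr R^3=(N^2-1)\,\rho^3\,,\qquad \Tr R\,SU(N)^2=N\rho\,.
\end{equation}
These are precisely the anomalies of $\Psi$. The $SU(N)^3$ anomaly vanishes on both sides.

\subsection{The index}

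Consider the $\CN=1$ index with fugacities $(q,\tilde q)$ and R-symmetry (\ref{R}), on the locus
$\tilde q=q^p$. There each $\CN=2$ sector contributes its Schur index \cite{BN,XY}. Let $\chi_k$ be
the adjoint character of $SU(k)$, let $\PE$ be the plethystic exponential, and set
\begin{equation}
f_p(q)=\frac{q}{1-q}-\frac{q^p}{1-q^p}\,,\qquad
\theta(z;q)=(z;q)_\infty\,(q/z;q)_\infty\,.
\end{equation}
A chiral multiplet of R-charge $2/(p+1)$ has single letter index $f_p$, and an $\CN=1$ vector
multiplet has $f_p-2q/(1-q)$. The duality thus requires
\begin{equation}\label{index}
\int_{SU(g)}d\mathbf s\ \PE\Big[\Big(f_p-\frac{2q}{1-q}\Big)\chi_g(\mathbf s)\Big]\,
I_{\CR_{p,N}}(\mathbf s,\mathbf x)=\PE\big[f_p\,\chi_N(\mathbf x)\big]\,,
\end{equation}
where $d\mathbf s$ is the Haar measure and $\mathbf x$ are the $SU(N)$ fugacities. We now derive this
identity, to all orders and with all flavor fugacities.

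Let $I_{p,N}(\mathbf x,\mathbf b;q)$ be the Schur index of $D_p(SU(N))$. We compute it from the quiver
(\ref{quiver}), with $U(an)$ fugacities $y^{(a)}$ whose products $Y_a$ are held fixed. The
$U(1)^{g-1}$ fugacities are $b_a=Y_a/Y_{a-1}$, with $Y_0=Y_g=1$. By the residue theorem on the part of
the curve between two consecutive tubes, $b_a$ corresponds to the residue of $\lambda$ at the $a$-th
point at infinity. By (\ref{local}), these residues are also the $U(1)$ masses of the sector
$D_p(SU(g))$. The same $b_a$ therefore appear on the two sides of (\ref{frame}), which gives
\begin{equation}\label{Sindex}
I_{p,N}(\mathbf x,\mathbf b;q)=\int_{SU(g)}d\mathbf s\ \PE\Big[-\frac{2q}{1-q}\chi_g(\mathbf s)\Big]\,
I_{p,g}(\mathbf s,\mathbf b;q)\,I_{\CR_{p,N}}(\mathbf s,\mathbf x)\,.
\end{equation}
Our strategy is to find a linear operation on functions of $\mathbf b$, independent of $n$, which
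turns $I_{p,gn}$ into the index of an adjoint chiral multiplet. Applying it to (\ref{Sindex}) will
give (\ref{index}), with no need for an explicit formula for $I_{\CR_{p,N}}$.

We first reduce to $r=1$. Consider a coprime theory $D_r(SU(L))$ with a nilpotent vev, under which
the adjoint decomposes into flavor representations $R_j$ of spin $j$. Its Schur index is
\cite{SXY,XYSchur}
\begin{equation}
\PE\left[\frac{\sum_j(q^{1+j}-q^{r-j})\,\chi_{R_j}}{(1-q)(1-q^r)}\right].
\end{equation}
For $D_r(SU(n))$ this is $\PE[f_r\chi_n]$. For $B_a$, the adjoint of $U(an)$ occurs with spins
$0,\dots,r-2$, the adjoint of $SU((a+1)n)$ with spin $0$, and the bifundamental and its conjugate with
spin $r/2-1$. Hence
\begin{equation}
I_{B_a}=\frac{\PE\big[f_r\,(\chi_{an}+\chi_{(a+1)n}+1)\big]}
{\prod_{i,j}\theta\big(q^{r/2}y^{(a+1)}_i/y^{(a)}_j;q^r\big)}\,.
\end{equation}
At each node two such factors meet the vector multiplet, and $2f_r-2q/(1-q)=-2q^r/(1-q^r)$. What is
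left is the integrand of the Lagrangian quiver with $q$ replaced by $q^r$:
\begin{equation}\label{reduce}
I_{p,N}(\mathbf x,\mathbf b;q)=\PE\big[f_r(q)\,(\chi_N(\mathbf x)+g-1)\big]\,
I_{g,N}(\mathbf x,\mathbf b;q^r)\,.
\end{equation}

In Appendix A we prove that for every $n\geq1$, with $\omega=e^{2\pi i/g}$,
\begin{equation}\label{key}
\oint\prod_{a=1}^{g-1}\frac{db_a}{2\pi ib_a}\,\prod_{a=1}^g\theta(-\omega^aq^{1/2}b_a;q)\,
I_{g,gn}(\mathbf x,\mathbf b;q)=C_g(q)\,\PE\big[f_g(q)\,\chi_{gn}(\mathbf x)\big]\,.
\end{equation}
The constant $C_g(q)=(q^g;q^g)_\infty\,\theta((-1)^gq^{g/2};q^g)/(q;q)_\infty^{2g-1}$ is nonzero and
does not depend on $n$. Apply this integral, with $q$ replaced by $q^r$, to both sides of
(\ref{Sindex}). Since $f_r(q)+f_g(q^r)=f_p(q)$, equation (\ref{reduce}) shows that $I_{p,N}$ becomes
$\PE[f_p\chi_N(\mathbf x)]$ and $I_{p,g}$ becomes $\PE[f_p\chi_g(\mathbf s)]$. Both are multiplied by the
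same factor $C_g(q^r)\PE[(g-1)f_r]$. Cancelling it we obtain (\ref{index}).

For the $E_6$ theory the first orders can be checked without using S-duality. Its Schur index is
$1+\mathbf{78}\,q+(\mathbf 1+\mathbf{78}+\mathbf{2430})\,q^2+\dots$, and the $\mathbf{78}$ and
$\mathbf{2430}$ contain $35$ and $595$ singlets of $SU(2)$. The vector multiplet removes one state at
order $q^2$. The result $1+35q+630q^2+\dots$ agrees with $\PE[35\,q/(1-q^2)]$.

\section{SQCD with an even number of flavors}

We return to the problem posed in \cite{BGK}. Consider $\CN=2$ $SU(N_c)$ SQCD with $N_f=2n$ flavors of
common mass $m$, where $2\leq n<N_c$, and add a mass $\mu$ for the adjoint. In this section
$\Lambda_2$ and $\Lambda_1$ denote the scales of SQCD. At a critical mass $m_*$ the vacua with unbroken
symmetry $U(\ell)\times U(N_f-\ell)$, $0\leq\ell\leq n$, collide \cite{BGK}. We study this point at small
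$\mu$ using our duality, and then independently at large $\mu$.

\subsection{Small adjoint mass}

At $\mu=0$ the interacting part of the low-energy theory is \cite{GST,GK}
\begin{equation}
R_{0,n}-SU(2)-D_3(SU(2))\,.
\end{equation}
There are also $N_c-n-1$ abelian vector multiplets, which are Higgsed by monopole condensation when
$\mu\neq0$. The $SU(2)$ is infrared free, so for $\mu\ll\Lambda_2$ it is weakly coupled at the scale
where the deformation becomes important.

The leading operator in the adjoint mass term is the one of dimension $4/3$ in $D_3(SU(2))$. By
(\ref{Weff}) with $(p,N)=(3,2)$, a case already treated in \cite{BGK}, it turns this sector into a
triplet $Y$. Including the coupling to the vector multiplet, the superpotential is
\begin{equation}
\CW=\Tr\phi\,(Y+M_{SU(2)})+h_0\,(\Tr Y^2)^2+\varepsilon_0\Tr Y^2\,,
\end{equation}
with $h_0\neq0$ and $\varepsilon_0\propto m-m_*$. The fields $\phi$ and $Y$ are massive, and integrating
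them out sets $Y=-M_{SU(2)}$. We are left with $R_{0,n}$ coupled to an $\CN=1$ vector multiplet. This is
$\CT_{2,2n}$, which is asymptotically free. Using (\ref{Wfinal}) and (\ref{casimir}), and rescaling
$\Psi$, we find that it confines with
\begin{equation}\label{Weven}
\CW=\frac13\Tr\Psi^3+\frac h4\,(\Tr\Psi^2)^2+\frac\varepsilon2\Tr\Psi^2\,,\qquad h\neq0\,,\quad
\varepsilon\propto m-m_*\,.
\end{equation}
The other Coulomb branch operators in the adjoint mass term only contribute at order $\Psi^6$ when
$m=m_*$. Indeed $\phi\sim Y^3$, and those of $R_{0,n}$ have $R\geq4$.

At $m=m_*$ the flow thus ends on $N_f^2-1$ free chiral multiplets, as for odd $N_f$. The new feature is
the quartic term. It is irrelevant, but it lifts the flat direction
$\Psi\propto\mathrm{diag}(\mathbf 1_n,-\mathbf 1_n)$ of the cubic term.

It is also needed to reproduce the splitting of the singular point. The F-term equation of
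(\ref{Weven}) is $\Psi^2+(\varepsilon+h\Tr\Psi^2)\Psi\propto\mathbf 1$. Besides $\Psi=0$, its solutions
near the origin have two eigenvalues $a_\pm$, with multiplicities $\ell$ and $N_f-\ell$, such that
\begin{equation}
a_++a_-=-(\varepsilon+h\Tr\Psi^2)\,,\qquad \ell a_++(N_f-\ell)\,a_-=0\,.
\end{equation}
For each $0<\ell<n$ there is one such orbit of solutions, with $a_\pm=O(\varepsilon)$. For $\ell=n$ we
need $\Tr\Psi^2=-\varepsilon/h$, and this vacuum would be absent for $h=0$. We recover all the vacua
$0\leq\ell\leq n$ of the gauge theory.

\subsection{Large adjoint mass}

For $\mu\gg\Lambda_2$ we can integrate out the adjoint field and use the known dynamics of $\CN=1$ SQCD
\cite{Seiberg1,Seiberg2}. The vacuum of interest has a meson $M$ of maximal rank, so the baryons or dual
quarks are massive. In Appendix A of \cite{BGK} it was found that the traceless part of $M$ becomes
massless at $m=m_*$. We carry that expansion to fourth order.

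With the glueball field $S$, the superpotential is
\begin{equation}
\CW=m\Tr M-\frac1\mu\Big(\Tr M^2-\frac{(\Tr M)^2}{N_c}\Big)
+S\Big(\log\frac{\Lambda_1^{3N_c-N_f}}{S^{N_c-N_f}\det M}+N_c-N_f\Big)\,.
\end{equation}
The critical vacuum has $M=M_*\mathbf 1$ and $S=S_*$, where
\begin{equation}
S_*=\frac{2M_*^2}{\mu}\,,\qquad m_*=\frac{2(2N_c-N_f)}{N_c}\,\frac{M_*}{\mu}\,,\qquad
S_*^{N_c-N_f}M_*^{N_f}=\Lambda_1^{3N_c-N_f}\,.
\end{equation}
Set $m=m_*$, $M=M_*(1+\sigma+X)$ with $X$ traceless, and $S=S_*(1+\tau)$. Counting $\sigma$ and $\tau$ as
$O(X^2)$ and dropping a constant, we find
\begin{equation}
\frac{\CW}{S_*}=\frac{N_f^2}{2N_c}\sigma^2-N_f\sigma\tau+\frac{N_f-N_c}{2}\tau^2
+\frac{\tau-2\sigma}{2}\Tr X^2-\frac13\Tr X^3+\frac14\Tr X^4+O(X^5)\,.
\end{equation}
The mass matrix of $\sigma$ and $\tau$ has determinant $-N_f^2(2N_c-N_f)/N_c\neq0$. Integrating them out
gives $-(2N_c+N_f)(\Tr X^2)^2/8N_f^2$. The single trace quartic term is removed by the redefinition
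$X\to X+\frac14(X^2-\Tr X^2/N_f)$, which produces a further $(\Tr X^2)^2/4N_f$. Altogether
\begin{equation}
\frac{\CW}{S_*}=-\frac13\Tr X^3-\frac{2N_c-N_f}{8N_f^2}\,(\Tr X^2)^2+O(X^5)\,.
\end{equation}
After a rescaling this is (\ref{Weven}) at $\varepsilon=0$. The quartic coefficient is proportional to the
beta function of the $\CN=2$ theory, so it is nonzero, as we found at small $\mu$. In this regime $X$ is
manifestly the only massless field. Under the usual assumption that there is no phase transition in the
holomorphic parameter $\mu/\Lambda_2$, this confirms the massless spectrum claimed for $p=2$.

\section{Discussion}

The flows of \cite{BGK,XY,MNS} are the $g=1$ members of a family labelled by all pairs $(p,N)$ with
$N\nmid p$. For $g>1$ the symmetry breaking which the lowest Coulomb branch operator provides is supplied
by an $SU(g)$ gauge group. The low-energy field is always the $SU(N)$ moment map, and the superpotential
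is always (\ref{Weff}). The reason for this uniformity is visible in the curve: in both cases it has a
single point at infinity, so the $\CN=1$ vacua are polynomial curves, labelled by the characteristic
polynomial of $\Psi$. In SQCD with even $N_f$ both mechanisms act, one after the other.

Let us be explicit about the physical input. We used the SW curves and central charges of
Section~\ref{sec:data}, the known indices of the blocks $B_a$, the M5 brane criterion for the vacua, and
the duality frame (\ref{frame}). When $p$ divides $N$ this frame is ordinary class $S$ duality. In the
other cases we obtained it from the degeneration of the curve. From this input we derived the
superpotential, its moduli space, the anomalies and the identity (\ref{index}). We have not proved the
equality of the indices away from $\tilde q=q^p$. For $p>2$ we also have no second argument, like that of
Section 4, which excludes massless fields invisible to both the anomalies and the index. A derivation from
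Seiberg-like dualities, such as exists in three dimensions \cite{BCPS,HK}, would address both points.

\appendix

\section{A theta function identity}

We prove (\ref{key}). The proof goes along the quiver one node at a time, and shows that a determinant
is produced at each step. A similar recursion is used for the sphere partition function of $T[SU(N)]$ in
\cite{BePa}.

Take $0<q<1$ and write $\theta(z)=\theta(z;q)$, so that $\theta(qz)=\theta(1/z)=-\theta(z)/z$. For
$y=(y_1,\dots,y_k)$ we set $Y=\prod_iy_i$ and $dy=\prod_idy_i/(2\pi iy_i)$, and we define the
antisymmetric function
\begin{equation}
D_k(y;q)=(q;q)_\infty^k\prod_{i<j}y_j\,\theta(y_i/y_j)
=\prod_{i<j}(y_j-y_i)\prod_{i,j}(qy_i/y_j;q)_\infty\,.
\end{equation}
The Schur index of a $U(k)$ vector multiplet, including the Haar measure, is $D_k(y)D_k(1/y)/k!$. With
$y^{(g)}=x$, $Y_0=1$ and $b_a=Y_a/Y_{a-1}$, consider the integral over unit circles
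\begin{equation}
J(x)=\oint\prod_{a=1}^{g-1}\frac{dy^{(a)}}{(an)!}\,
\frac{D_{an}(y^{(a)})\,D_{an}(1/y^{(a)})}{\prod_{i,j}\theta\big(q^{1/2}y_i^{(a+1)}/y_j^{(a)}\big)}\
\prod_{a=1}^g\theta(-\omega^aq^{1/2}b_a)\,.
\end{equation}
The $x_i$ are distinct points on the unit circle, with product $X$. We shall show that
\begin{equation}\label{J}
J(x)=\frac{D_N(x;q^g)}{D_N(x;q)}\ \theta\big((-1)^gq^{g/2}X;q^g\big)\,.
\end{equation}
At $X=1$, $J$ is the left side of (\ref{key}) times a factor $(q;q)_\infty^2$ for each of the $g-1$ nodes.
The ratio in (\ref{J}) equals $\PE[f_g(\chi_N+1)]$. So (\ref{J}) implies (\ref{key}).

We write $A\doteq B$ if $A/B$ is a nonzero constant times a power of $q$. Both sides of (\ref{J}) tend to
$1$ as $q\to0$, so it is enough to prove it with $\doteq$ in place of equality.

\paragraph{The first node.} Let $(Th)(x)=x^nh(qx)$, and for $m=0,\dots,n-1$ define
\begin{equation}
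e_{\gamma,m}(x)=\sum_{l\in\mathbb Z}\gamma^lT^lx^m
=\sum_{l\in\mathbb Z}\gamma^lq^{ml+nl(l-1)/2}x^{m+nl}\,.
\end{equation}
Shifting $l$ shows that
\begin{equation}\label{shift}
Te_{\gamma,m}=\gamma^{-1}e_{\gamma,m}\,,\qquad
x^ne_{\gamma,m}(q^{1/2}x)=\gamma^{-1}q^{(n-m)/2}\,e_{\gamma q^{-n/2},\,m}(x)\,.
\end{equation}
The Macdonald identity of type $A$, in its determinant form \cite{RS}, states that
\begin{equation}\label{Mac}
\det\big[e_{\gamma,m}(x_i)\big]_{n\times n}=D_n(x;q)\,\theta\big((-1)^n\gamma X\big)\,.
\end{equation}

\paragraph{Integrating one node.} For $k+n$ variables $x$ and $k$ variables $y$, define the kernel
\begin{equation}
K_k^\gamma(x,y)=\frac{D_{k+n}(x)\,D_k(1/y)\,\theta\big((-1)^n\gamma q^{k/2}X/Y\big)}
{\prod_{i,j}\theta(q^{1/2}x_i/y_j)}\,.
\end{equation}
It is antisymmetric in the $x_i$ and in the $y_j$. Let $h_1,\dots,h_k$ be holomorphic on $\mathbb C^*$, with
$Th_j=\eta_j^{-1}h_j$. Suppose that the numbers $\kappa_j=\gamma q^{n/2}/\eta_j$ are independent of $q$ and
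different from $1$. We claim that
\begin{equation}\label{step}
\oint dy\,K_k^\gamma(x,y)\prod_{j=1}^kh_j(y_j)\ \doteq\
\det\Big[\,e_{\gamma,m}(x_i)\ \Big|\ x_i^nh_j(q^{1/2}x_i)\,\Big]\,.
\end{equation}
The matrix has $k+n$ rows labelled by $i$, $n$ columns labelled by $m$, and $k$ columns labelled by $j$.

We use induction on $k$. The case $k=0$ is (\ref{Mac}). Under $y_k\to qy_k$, the factor $D_k(1/y)$, the
theta function in the numerator, and the denominator are multiplied respectively by
\begin{equation}
(-1)^{k-1}q^{1-k}\frac{Y}{y_k^k}\,,\qquad (-1)^{n+1}\gamma q^{k/2-1}\frac XY\,,\qquad
(-1)^{k+n}q^{-(k+n)/2}\frac{X}{y_k^{k+n}}\,.
\end{equation}
So $K_k^\gamma$ is multiplied by $\gamma q^{n/2}y_k^n$, and the whole integrand by $\kappa_k$. Comparing the
circles $|y_k|=1$ and $|y_k|=q$, we see that $1-\kappa_k$ times the integral over $y_k$ is the sum of the
residues between them. The poles are at $y_k=q^{1/2}x_i$. At $y_k=q^{1/2}x_{k+n}$ the theta functions which
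pair $y_k$ or $x_{k+n}$ with the other variables cancel between numerator and denominator, and
\begin{equation}
\mathop{\rm Res}\,\frac{K_k^\gamma(x,y)}{y_k}=q^{(1-k)/2}\,x_{k+n}^n\,
K_{k-1}^\gamma(x_1,\dots,x_{k+n-1};y_1,\dots,y_{k-1})\,.
\end{equation}
The other residues follow by antisymmetry in $x$. By the induction hypothesis, their sum integrates to the
expansion of the determinant in (\ref{step}) along its last column. This proves (\ref{step}).

\paragraph{The whole quiver.} Set $\gamma_a=(-1)^{n-1}\omega^aq^{(1-(a-1)n)/2}$. Then
\begin{equation}
D_N(x;q)\,J(x)=\oint\prod_{a=1}^{g-1}\frac{dy^{(a)}}{(an)!}\ \prod_{a=1}^g
K_{(a-1)n}^{\gamma_a}\big(y^{(a)},y^{(a-1)}\big)\,.
\end{equation}
We claim that the first $a$ kernels, integrated over $y^{(1)},\dots,y^{(a-1)}$, give up to $\doteq$ the
determinant of the functions $e_{\gamma_a\omega^{-c},\,m}$, $0\leq c<a$, $0\leq m<n$, at the points
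$y^{(a)}_i$. For $a=1$ this is (\ref{Mac}). To pass from $a$ to $a+1$, note that the next kernel is
antisymmetric in $y^{(a)}$, so the determinant divided by $(an)!$ can be replaced by the product of its
diagonal entries. We can then apply (\ref{step}), because $\kappa=\omega^{c+1}\neq1$ for $c+1\leq a<g$.
Finally (\ref{shift}) turns the parameters $\gamma_a\omega^{-c}$ into $\gamma_{a+1}\omega^{-c-1}$, as required.
For $a=g$ we obtain
\begin{equation}
D_N(x;q)\,J(x)\ \doteq\ \det\big[e_{\gamma_g\omega^{-c},\,m}(x_i)\big]\,,\qquad 0\leq c<g\,,\quad0\leq m<n\,.
\end{equation}

All the $g$-th roots of unity now appear. A discrete Fourier transform in $c$ replaces the columns by the
partial sums $\sum_{l\equiv s}\gamma_g^lT^lx^m$ over the residue classes $s=0,\dots,g-1$ modulo $g$. We have
$T^sx^m\doteq x^{m+ns}$ and $T^g=q^{ng(g-1)/2}\,\widehat T$, where $(\widehat Th)(x)=x^Nh(q^gx)$. Up to $\doteq$
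the new columns are therefore
\begin{equation}
\sum_{l\in\mathbb Z}\Gamma^l\,\widehat T^{\,l}x^{m+ns}\,,\qquad
\Gamma=\gamma_g^g\,q^{ng(g-1)/2}=(-1)^{N-g}q^{g/2}\,,
\end{equation}
and $m+ns$ runs over $0,\dots,N-1$. These are the functions $e_{\Gamma,m+ns}$ with $(n,q)$ replaced by
$(N,q^g)$. By (\ref{Mac}) their determinant is $D_N(x;q^g)\,\theta((-1)^gq^{g/2}X;q^g)$, which proves (\ref{J}).

\end{document}
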